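# Massive loop-erased random walk in arbitrary simply connected domains: a sharp criterion for absolute continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makarov and Smirnov stated, and Chelkak and Wan proved, that massive loop-erased random walk in a bounded domain has a scaling limit that is absolutely continuous with respect to SLE₂. We determine exactly which simply connected domains have this property. If an explicit geometric integral is finite, the limit exists and is equivalent to SLE₂. If it is infinite, every subsequential limit is singular.

## 1. Introduction

### Previous results

Theorem 2.1 of Makarov and Smirnov [MS] concerns massive loop-erased random walk (LERW) in a **bounded** simply connected domain. It states that the scaling limit exists, is a Loewner evolution with an explicit drift, and is absolutely continuous with respect to SLE₂. Chelkak and Wan [CW] gave a complete proof, including mutual absolute continuity, for uniformly bounded lattice approximations.

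Berestycki and Haunschmid-Sibitz [BH] and Rey [R] treated variable masses and other graphs. Berestycki and Sauzedde [BS] related massive SLE₂ to killed Brownian motion by adding loops. Cai, Li, Shiraishi and Xia [CLSX] treated negative squared mass, and dimension three, in the unit disc and ball.

To my knowledge, no necessary and sufficient condition on the domain was known, and chordal convergence had not been proved in domains of infinite area. The question of which massive perturbations are absolutely continuous is raised in [MS, Question 4.5].

### Setting

Let $\Omega\ne\mathbb C$ be simply connected, with distinct prime ends $a,b$. Let $f:\mathbb H\to\Omega$ be conformal with $f(0)=a$ and $f(\infty)=b$. For $z=f(\zeta)$ put
$$\Upsilon(z)=|f'(\zeta)|\operatorname{Im}\zeta,\qquad S(z)=\sin\arg\zeta .$$
Thus $\Upsilon$ is half the conformal radius, and is within a factor 2 of $\operatorname{dist}(z,\partial\Omega)$. Define
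$$I(\Omega,a,b)=\int_\Omega \min(\Upsilon^2,\Upsilon^{-2})\,S^3\,dA .$$

A *grid domain* $\Omega^\delta$ is a bounded simply connected domain whose boundary consists of edges of $\delta\mathbb Z^2$. Mark two prime ends $a^\delta,b^\delta$ at lattice vertices, joined by some walk through interior vertices. Given a potential $V\ge0$, weight each such walk by $\prod(4+\delta^2V(x))^{-1}$, the product being over its visits to interior vertices. Normalize the weights and erase loops.

The choice $V\equiv m^2$ gives massive LERW. The convention of [MS] differs by a rescaling of $m$ and a factor $1+O(\delta^2)$, which do not affect the proofs.

We assume only Carathéodory convergence: there are conformal maps $f_\delta:(\mathbb H,0,\infty)\to(\Omega^\delta,a^\delta,b^\delta)$ with $f_\delta\to f$ locally uniformly. Let $\mathbf Q^\delta$ be the law of the image of massive LERW under $f_\delta^{-1}$, and let $\mathbf P$ be chordal SLE₂ in $\mathbb H$. Curves are compared uniformly in the spherical metric, modulo reparametrization.

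**Theorem.** Fix $m>0$.

**(a)** Suppose that
$$\liminf_{y\to0}\Upsilon(f(iy))<\infty\quad\text{and}\quad\liminf_{y\to\infty}\Upsilon(f(iy))<\infty. \tag{N}$$
Then $\mathbf Q^\delta$ converges to a law $\mathbf Q_\Omega$ on simple chords, independent of the approximation.

**(b)** If $I(\Omega,a,b)<\infty$, then (N) holds, and $\mathbf Q_\Omega$ and $\mathbf P$ are mutually absolutely continuous.

**(c)** If $I(\Omega,a,b)=\infty$, then every subsequential limit of $\mathbf Q^\delta$ is singular with respect to $\mathbf P$.

So **an absolutely continuous scaling limit exists if and only if $I<\infty$**. We make no claim about existence of the limit when (N) fails.

The law $\mathbf Q_\Omega$ is the limit of the Makarov–Smirnov evolutions with the mass cut off outside a growing compact set. If $\Omega$ has finite area, no cutoff is needed and $\mathbf Q_\Omega$ solves their SDE; see Proposition 2 and Section 4.

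**Examples.** Part (b) applies to every domain of finite area, with arbitrary prime ends.

For the horn $\{x>1,\ |y|<x^{-\nu}\}$ with $\nu\ge0$, $a=1$ and $b=+\infty$, condition (N) holds. The hyperbolic geodesic is the real axis, so $I$ converges exactly when $\int^\infty x^{-3\nu}dx$ does. The limit is therefore equivalent to SLE₂ for $\nu>1/3$ and singular for $0\le\nu\le1/3$. The area is finite only for $\nu>1$.

## 2. Preliminaries

By scaling we take $m=1$. Write $k=\min(1,\Upsilon^2)$, let $d\alpha=\Upsilon^{-2}dA$ be hyperbolic area, and let $\rho$ be hyperbolic distance. Then $I=\int k^2S^3d\alpha$. Koebe's distortion theorem gives
$$|\log\Upsilon(z)-\log\Upsilon(w)|\le2\rho(z,w).\tag{1}$$
In particular, $I<\infty$ forces $\Upsilon(f(iy))\to0$ at both ends, which implies (N).

We identify $\Omega$ with $\mathbb H$ when convenient. A potential $V$ then becomes $(V\circ f)|f'|^2$. In $\mathbb H$ we write $\zeta=x+iy=e^{s+i\theta}$. Brownian motion has generator $\Delta$. Implied constants are absolute unless stated otherwise.

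### Known results used

**(A)** For $V=0$, the law of the LERW converges to $\mathbf P$ in the setting above [LSW, Z1]. No uniform bound on the domains is needed, because the driving-function estimates of [LV] and the crossing estimates of [KS, §4.5] are uniform over lattice domains.

**(B)** We use the discrete Harnack and Beurling estimates. With the invariance principle, they give convergence of stopped walks and their exit times, both in $\Omega$ and in the chart.

Let $\mathcal L=4\,\mathrm{Id}-\text{adjacency}$ on the set $A$ of interior vertices. Put
$$G^V=(\mathcal L+\delta^2V)^{-1},\qquad H_V(x,b)=\sum_{x'\sim b^\delta}G^V(x,x'),\qquad H_V(a,b)=\sum_{x\sim a^\delta}H_V(x,b),$$
and define $H_V(a,x)$ symmetrically. By [LSW, KL], locally uniformly in $\Omega$,
$$\frac{H_0(x,b)}{H_0(x',b)}\to\frac{\operatorname{Im}f^{-1}(x)}{\operatorname{Im}f^{-1}(x')},\qquad \frac{H_0(a,x)H_0(x,b)}{H_0(a,b)}\to\frac{S(x)^2}{\pi}.$$
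The total weight of walks with loop erasure $\eta$ is
$$\det(\mathcal L+\delta^2V)_{A\setminus\eta}\big/\det(\mathcal L+\delta^2V)_A.\tag{2}$$
This standard formula implies reversibility and the domain Markov property from both ends.

**(C)** SLE₂ is a simple chord, misses each fixed point almost surely, and is reversible [RS, Z2]. The driving function depends continuously on a simple chord.

Let $B_z$ be the disc of radius $\operatorname{Im}z/10$ about $z\in\mathbb H$. The one- and two-point cases of [RZ, Theorem 1.1] give, for $\rho(z,w)\ge1$,
$$\mathbf P(\gamma\text{ hits }B_z)\lesssim S(z)^3,\qquad
\mathbf P(\gamma\text{ hits }B_z\text{ and }B_w)\lesssim S(z)^3\Big(S(w)^3+\frac{(\operatorname{Im}w)^3}{|w-\bar z|^3}\Big).\tag{3}$$

### A two-point estimate

Let $W$ be the SLE₂ driving function, with $d\langle W\rangle=2dt$ and filtration $\mathcal F_t$. Let $f_t:\mathbb H\to\Omega_t$ be the centred Loewner chart of the slit domain. Then $\zeta_t=f_t^{-1}(z)$ solves $d\zeta_t=2dt/\zeta_t-dW_t$. The subscript $t$ refers to $\Omega_t$ throughout.

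Itô's formula gives
$$d\log\Upsilon_t=-\frac{4S_t^2}{|\zeta_t|^2}dt,\qquad \operatorname{drift}(S_t^2)=-\frac{2S_t^2}{|\zeta_t|^2},\qquad \operatorname{drift}(S_t^3)=-\frac{3S_t^5}{|\zeta_t|^2}.\tag{4}$$
Also $S_t\to0$ almost surely. Hence $\mathbf E\log(\Upsilon_0/\Upsilon_\infty)=2S^2$, and $\Upsilon_t^{-3/4}S_t^3$ is the familiar Green's function local martingale.

For two points $z,w$, with primes referring to $w$, put
$$\sigma=\frac{|\zeta-\bar\zeta'|}{|\zeta\zeta'|^{1/2}},\qquad \Gamma=\frac{yy'}{|\zeta-\bar\zeta'|^2}=\frac{SS'}{\sigma^2},\qquad \Phi=\frac{S^2S'^2}{\sigma}.$$
Since $\sigma^2=4\sinh^2\frac{s-s'}2+4\sin^2\frac{\theta+\theta'}2$, we have $\Phi\le1$ and
$$\sigma\asymp S+S'+|\theta-\theta'|+|\sinh\tfrac{s-s'}2|.\tag{5}$$

**Lemma 1.** With $\omega_t=S_t^2S_t'^2/|\zeta_t\zeta'_t|$, we have $\mathbf E\int_0^\infty\omega_t\,dt\lesssim\Phi(z,w)$.

*Proof.* We have $\Phi=(S^3S'^3\Gamma)^{1/2}$ and $d\log\Gamma_t=-2|1/\zeta_t-1/\zeta_t'|^2dt$. Concavity of the geometric mean and (4) give
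$$\operatorname{drift}(\Phi)\le-\Phi\,\frac{|\zeta-\zeta'|^2+3yy'}{|\zeta\zeta'|^2}\le-\tfrac34\sigma\omega .$$
Put $N=|\zeta|^2+|\zeta'|^2$ and $\Psi=y^2y'^2/N^2$. Then $\Psi\le\Phi$ and
$$\operatorname{drift}(\Psi)=\Psi\Big[-\frac4{|\zeta|^2}-\frac4{|\zeta'|^2}-\frac{24-16S^2-16S'^2}{N}+\frac{24(x+x')^2}{N^2}\Big].$$
By homogeneity take $|\zeta\zeta'|=1$. Then $N\ge2$, $\Psi=\omega/N^2$, and the bracket is $O(N)$. So the drift is $O(\omega)$. As $\sigma\to0$, $N\to2$ and the bracket tends to $-8-12+24=4$. So the drift is at least $\omega/2$ for small $\sigma$.

For large $C$, the nonnegative process $C\Phi_t-\Psi_t$ therefore has drift at most $-\omega_t/2$. ∎

### The loop functional

Let $\mu$ be Brownian loop measure. For a curve $K$ of zero area in a domain $O$, set
$$X_V^O(K)=\int\big(1-e^{-\int_\ell V}\big)\mathbf 1\{\ell\subset O,\ \ell\cap K\neq\emptyset\}\,\mu(d\ell).$$
This is conformally covariant, and is increasing and subadditive in $V$. It satisfies
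$$X_V^O(K\cup K')=X_V^O(K)+X_V^{O\setminus K}(K').\tag{6}$$
Rooting the loops gives
$$X^O_V(K)=\int_0^1\!\!\int_O V D_K^{uV}\,dA\,du,\qquad D_K^V(z)=(G_O^V-G^V_{O\setminus K})(z,z)\le D^0_K(z),\tag{7}$$
where $G_O^V$ is the Dirichlet Green's function of $-\Delta+V$. For a slit or chord, $D_K^0=\frac1{2\pi}\log(\Upsilon_O/\Upsilon_{O\setminus K})$. Consequently
$$\mathbf E D_\gamma^0=S^2/\pi,\qquad \mathbf E X_V(\gamma)\le\pi^{-1}\textstyle\int V\,dA.\tag{8}$$

## 3. Integrable potentials

The formulas in this section are known in substance [BBK, MS, CW, CLSX]. We prove the version we need.

Let $V$ be bounded and integrable on $\Omega$, and transfer it to $\mathbb H$. Let $h/y$ be the probability that Brownian motion conditioned to go to $\infty$ survives killing at rate $V$. Then $0\le h\le y$ and $h=y-G^0_{\mathbb H}(Vh)$. Put
$$p=\frac{y}{\pi|\zeta|^2},\qquad \dot p=\frac{2xy}{\pi|\zeta|^4},\qquad Z=1-\int pVh\,dA,\qquad \lambda=-\frac1Z\int\dot p\,Vh\,dA .$$

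**Proposition 2.** We have $\mathbf Ee^{-X_V(\gamma)}=Z>0$. The law $\mathbf P^V=Z^{-1}e^{-X_V}\mathbf P$ has density on $\mathcal F_t$
$$M^V_t=e^{-X_V(\gamma[0,t])}Z_t/Z_0,\qquad dM_t^V=M^V_t\lambda_t\,dW_t.\tag{9}$$
Thus $dW_t=\sqrt2\,dB_t+2\lambda_tdt$ under $\mathbf P^V$. If $V\in C_c(\Omega)$, the LERW with potential $V$ converges to $\mathbf P^V$.

*Proof.* First let $V\in C_c(\Omega)$. By (2), the discrete density with respect to massless LERW is $e^{-X^\delta}/Z^\delta$. Here $X^\delta$ is the lattice version of (7), and
$$Z^\delta=\frac{H_V(a,b)}{H_0(a,b)}=1-\sum_x\delta^2V(x)\frac{H_0(a,x)H_V(x,b)}{H_0(a,b)} .$$
By (B) and the identity $H_V=H_0-G^V(\delta^2VH_0)$, we have $Z^\delta\to Z$.

Couple the massless curves so that they converge almost surely. Off the limit curve, the lattice versions $D^{uV,\delta}$ converge to $D_\gamma^{uV}$, by (B). Differentiating $\mathbf Ee^{-X^\delta}=Z^\delta$ at zero potential gives
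$$\mathbf ED^{0,\delta}(x)=H_0(a,x)H_0(x,b)/H_0(a,b)\to S^2/\pi.$$
By (8) and Scheffé's lemma, $D^{0,\delta}\to D_\gamma^0$ in $L^1(\mathbf P\times V dA)$. Since $D^{0,\delta}$ dominates $D^{uV,\delta}$, it follows that $X^\delta\to X_V$ in $L^1$. This proves the convergence and the identity $\mathbf Ee^{-X_V}=Z$. The identity extends to bounded integrable $V$ by approximation and (8).

The formula for $M^V_t$ follows from (6) and the Markov property. For its differential, write
$$Z_t=1-\int_\Omega V(z)\,p(\zeta_t(z))\,h_t(z)\,dA.$$
Here $h_t(z)$ decreases in $t$, and $dp(\zeta_t)=\dot p(\zeta_t)dW_t$. Also $|h_t\dot p(\zeta_t)|\le S_t^2/|\zeta_t|$, so Lemma 1 justifies the stochastic Fubini theorem. Hence $dZ_t=Z_t\lambda_tdW_t$ up to a finite-variation term. Since $M^V$ is a martingale, (9) follows. ∎

## 4. Proof of part (a)

For a vertex $x$ put $s(x)=\log|f_\delta^{-1}(x)|$. Edges between interior vertices are at distance at least $\delta$ from the boundary, so $s$ changes by at most 2 along each. We keep only the component of $A$ containing the bulk. Call $u$ *$V$-harmonic* where $(\mathcal L+\delta^2V)u=0$, with zero boundary values.

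The next lemma follows the classical Carleson–Ancona scheme for boundary Harnack inequalities.

**Lemma 3.** Suppose $\Upsilon(f(ie^r))\le L$. Let $o$ be a vertex nearest $f(ie^r)$, and let $D=\{s<r+20\}$. For small $\delta$, every $V:A\to[0,1]$ and every $u\ge0$ that is $V$-harmonic on $D$ satisfy:

1. $u\le Cu(o)$ on $\{s\le r+10\}$;
2. $C^{-1}G^V_D(x,o)u(o)\le u(x)\le CG_D^V(x,o)u(o)$ on $\{s\le r-20\}$.

The constant $C$ depends only on $L$. The mirror statements, with $a$ and $b$ exchanged, also hold.

*Proof.* For part 1 we use only that $u$ is subharmonic on $D$ and $V$-harmonic on $\{|s-r|<20\}$. Let $s(x)\le r+10$ and $u(x)>0$. The maximum principle gives a path from $x$ to $\{s\ge r+20\}$ on which $u\ge u(x)$.

Start a killed walk at a vertex $o'$ nearest $f(ie^{r+15})$. By (1) and (B), it reaches either prescribed boundary arc alive, staying in $\{|s-r-15|<1\}$, with probability at least $c(L)$. Two such walks to opposite arcs contain a crosscut, which meets the path. Hence $u(o')\ge\frac12c(L)^2u(x)$. Harnack's inequality gives part 1.

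For the lower bound in part 2, take the disc about $o$ of radius half its distance to the boundary. On its boundary, $u\ge cu(o)$ and $G_D^V(\cdot,o)\le C$. Apply the maximum principle outside the disc.

For the upper bound, the mirror of part 1 gives $G_D^V(x,\cdot)\le CG_D^V(x,o)$ on $\{s\ge r-10\}$. Split a walk from $x$ at its first entrance to $\{s\ge r+4\}$ and its last preceding visit to $\{s\le r-4\}$. This gives
$$u(x)\le C\,G_D^V(x,o)\,\mathcal C\,u(o),$$
where $\mathcal C$ is the effective conductance between the two sets. By Dirichlet's principle and the mean value inequality for $\nabla s$,
$$\mathcal C\lesssim\int_{|s-r|\le10}|\nabla s|^2dA=20\pi.\qquad∎$$

Let $\operatorname{mid}_n$ be the arc of a curve from its first visit to $\{s\ge-n\}$ to its last visit to $\{s\le n\}$.

**Lemma 4.** Assume (N). Given $n$ and $\varepsilon$, there is a compact $K\subset\Omega$ with the following property. For small $\delta$, and every $0\le V\le1$ equal to 1 on $K$, the laws of $\operatorname{mid}_n$ for the potentials $V$ and $1$ are within $\varepsilon$ in total variation.

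*Proof.* By (N), Lemma 3 applies with a single $L$ at a set of levels unbounded in both directions. Call these levels *necks*. Write $H=H_V(\cdot,b)$.

*Returns are unlikely.* Take a neck $r>n+20$. The conditioned walk from $x$ hits $\{s\le n\}$ with probability $u(x)/H(x)$, where $u$ is the $V$-harmonic extension of $H|_{\{s\le n\}}$. For $s(x)\ge r+20$, the mirror of Lemma 3(2) gives $u(x)/H(x)\le Cu(o)/H(o)$. Its lower bound applies to $H$ because that bound needs only superharmonicity outside the disc. By Lemma 3(1) and (B),
$$u(o)/H(o)\le C\,\mathbb P_o(\text{simple random walk hits }\{s\le n\}\text{ before exiting})\le Ce^{n-r}.$$

We can therefore choose $n<n'<n''$ so that the following holds with high probability, uniformly in $V$. The walk never returns to $\{s\le n\}$ after reaching level $n'$, and never returns to $\{s\le n'+2\}$ after reaching level $n''$. On this event, $\operatorname{mid}_n$ of the loop erasure is a fixed function of the walk stopped at level $n''$.

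*Distant mass is forgotten.* Take necks $r_1<\dots<r_j$, at least 50 apart, with $r_1>n''+22$. Suppose $V=V'$ on $\{s<r_j+20\}$, and put $H'=H_{V'}(\cdot,b)$. By Lemma 3(2), $H/H'$ is within a bounded factor of a constant on $\{s\le r_j-20\}$.

Let $c_-,c_+$ be its extreme values on $\{s\le r_{i+1}-20\}$. Apply Lemma 3(2) at $r_i$ to $H-c_-H'$, $c_+H'-H$ and $H'$. The oscillation on $\{s\le r_i-20\}$ is then at most $(1-c)(c_+-c_-)$. Thus the two stopped walks have total variation distance $O((1-c)^j)$.

By reversibility the same argument applies near $a$. For large $N$ we may therefore replace $V$ and $1$ by $V'=V\mathbf 1_{|s|\le N}$ and $V''=\mathbf 1_{|s|\le N}$.

*Mass near the sides is negligible.* Put $H'=H_{V'}(\cdot,b)$ and
$$u=H'-H_{V''}(\cdot,b)=G^{V''}\big(\delta^2(V''-V')H'\big)\ge0.$$
The two walk laws differ by at most $u(a)/H'(a)$, where evaluation at $a$ means summation over its neighbours. Apply Lemma 3(2) at level $-N-20$, with base point $o$. Then apply Lemma 3(1) at level $N$ and Harnack's inequality. With constants depending on $N$,
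$$\frac{u(a)}{H'(a)}\le C_N\frac{u(o)}{H'(o)}\le C_N'\,\mathbb P_o(\text{the }V''\text{-walk is killed outside }K).$$
Brownian motion exits $\Omega$ in finite time. By (B), the upper limit of this probability as $\delta\to0$ therefore tends to 0 as $K\uparrow\Omega$. ∎

Now take $V_j\in C_c(\Omega)$ increasing to 1, and eventually equal to 1 on each compact set. Curves with the same $\operatorname{mid}_n$ are at distance $O(e^{-n})$. So Lemma 4 and Proposition 2 give, in the Prokhorov metric,
$$\lim_{j\to\infty}\limsup_{\delta\to0}\operatorname{dist}(\mathbf Q^\delta,\mathbf P^{V_j})=0.$$
By completeness both of the following limits exist, and
$$\mathbf Q_\Omega:=\lim_{\delta\to0}\mathbf Q^\delta=\lim_{j\to\infty}\mathbf P^{V_j}.\tag{10}$$

Pass the couplings of Lemma 4 to the limit. For each $n$, the limiting curve is almost surely a subarc of a simple chord, preceded by an arc in $\{s\le-n+2\}$ and followed by an arc in $\{s\ge n-2\}$. Hence it is a simple chord. This proves (a).

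If $\Omega$ has finite area, (10) and dominated convergence give $\mathbf Q_\Omega=\mathbf P^1$.

## 5. A Gibbs property and a dichotomy

Let $\mathbf Q$ be any subsequential limit of $\mathbf Q^\delta$; we do not assume (N). Let $e_n(\gamma)$ be the pair consisting of the arc before the first visit to $\{s=-n\}$ and the arc after the last visit to $\{s=n\}$. The map $e_n$ is $\mathbf Q$-almost surely continuous for all but countably many real $n$. We let $n\to\infty$ along a sequence of such levels.

Call a pair $e$ *regular* if both arcs are simple slits. Then $\Omega\setminus e$, marked at the two tips, satisfies (N).

For SLE₂ in $\Omega\setminus e$, we have $X_V^{\Omega\setminus e}<\infty$ almost surely whenever $V$ is locally bounded on $\Omega$. Indeed, the curve lies in the interior of some member $K$ of a compact exhaustion of $\Omega$. The potential $V\mathbf 1_K$ is handled by (8). The loops in $\Omega$ meeting both the curve and $\Omega\setminus K$ have finite mass. By (10), it follows that
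$$\mathbf Q_{\Omega\setminus e}\ \propto\ \exp(-X_1^{\Omega\setminus e})\,\mathbf P_{\Omega\setminus e}.\tag{11}$$

**Lemma 5.** On the event that $e_n$ is regular, the conditional law under $\mathbf Q$ of the rest of the curve is $\mathbf Q_{\Omega\setminus e_n}$. If (N) holds, the conditional law of the future given $\mathcal F_t$ is $\mathbf Q_{\Omega_t}$.

*Proof.* The discrete statements follow from (2). Couple the discrete ends so that $e^\delta\to e$ almost surely. If $e$ is regular, the boundaries of $\mathbb H\setminus e^\delta$ are uniformly locally connected. Their uniformizing maps therefore converge uniformly on the closed half-plane [P, Corollary 2.4].

Part (a), applied to $\Omega\setminus e$, now shows that the discrete conditional laws converge to $\mathbf Q_{\Omega\setminus e}$, also in the original chart. Bounded convergence gives the first claim.

The second is proved in the same way. The limit is a simple chord, so stopping at a fixed capacity is continuous, and $\Omega_t$ satisfies (N). ∎

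**Proposition 6.** Let $\varphi$ be the density of the absolutely continuous part of $\mathbf Q$ with respect to $\mathbf P$. There are functions $\psi_n$ such that
$$\varphi(\gamma)=\psi_n(e_n)\exp\big(-X_1^{\Omega\setminus e_n}(\gamma\setminus e_n)\big)\qquad\mathbf P\text{-a.s.}\tag{12}$$
Either $\varphi=0$ almost surely or $\varphi>0$ almost surely. If (N) holds, $\mathbf Q$ and $\mathbf P$ are either equivalent or singular.

*Proof.* Take the Lebesgue decomposition of the law of $e_n$. By Lemma 5 and (11), the conditional laws given a regular $e_n$ are equivalent. This gives (12). It also shows that the singular part of $\mathbf Q$ is carried by a $\mathbf P$-null event $E_n$ determined by $e_n$. Thus $\{\varphi>0\}$, up to a $\mathbf P$-null set, and $\limsup E_n$ belong to the tail field of the sequence $(e_n)$.

As regular ends shrink, the uniformizing maps of $\mathbb H\setminus e_n$ tend uniformly to the identity. So $\mathbf P(\cdot\mid e_n)\to\mathbf P$ weakly, almost surely. Backward martingale convergence shows that the tail field is $\mathbf P$-trivial.

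Under (N), part (a) holds for every approximation of $\Omega$. A diagonal argument therefore gives $\mathbf Q_{\Omega\setminus e_n}\to\mathbf Q_\Omega$. So the tail field is also $\mathbf Q$-trivial, and the singular part has mass 0 or 1. ∎

## 6. Two deterministic estimates

Let $F$ be univalent on $\mathbb H$ and put $k=\min(1,y^2|F'|^2)$. Let $0\le V\le|F'|^2$ be integrable. Let $E$ contain the hyperbolic 2-neighbourhood of $\{V>0\}$. Define
$$q_n=\int_{E\cap\{2^{n-1}<|\zeta|\le2^n\}}kS^2\,d\alpha,\qquad \tilde q_n=\sum_{j<n}q_j+\sum_{j\ge n}2^{-3(j-n)/2}q_j .\tag{13}$$
Note that $S^2d\alpha=|\zeta|^{-2}dA=ds\,d\theta$.

**Lemma 7.** There is an absolute $\varepsilon_0>0$ such that the following hold when $\sup_nq_n\le\varepsilon_0$.

1. $|\lambda|\lesssim\sum_n2^{-n}q_n$.
2. Suppose also $\tilde q_0\le1$, and fix $R$. There is $\beta$ with $|\beta|\le C_R$ such that every slit with Loewner time $t\le1$ and $\sup_{[0,t]}|W|\le R$ satisfies
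$$Z_t/Z\le1+\beta W_t+C_R\,\tilde q_0 .$$

*Proof.* Let $B$ be a hyperbolic unit ball, and let $u\ge0$ solve $\Delta u=Vu$ on the concentric ball $2B$. Testing against a cutoff function gives $\int_BVu\,dA\lesssim\sup_{2B}u$. Combining this with $V\le|F'|^2$ and (1) gives
$$\int_BVu\,dA\lesssim\sup_{2B}u\int_{B\cap E}k\,d\alpha.\tag{14}$$

*Growth of $h$.* The first sine coefficient of $h=y-G^0_{\mathbb H}(Vh)$ is given by
$$U(r):=\frac2{\pi r}\int_0^\pi h(re^{i\theta})\sin\theta\,d\theta=1-\frac1\pi\int\frac{Vhy}{\max(r,|\zeta|)^2}\,dA .$$
So $U$ increases from $Z$ to 1. Subharmonicity in a half-disc gives $h(\zeta)\lesssim y\,U(2|\zeta|)$. Put $U_n=U(2^n)$. By (14), for an absolute integer $l$,
$$U_{n+1}-U_n\lesssim U_{n+l}\sum_{j\le n+l}4^{j-n}q_j.\tag{15}$$

We have $U_{n+1}\le2U_n$ for large $n$. If this holds at all indices above $n$, then (15) gives $U_{n+1}-U_n\le C2^l\varepsilon_0U_{n+1}$. For small $\varepsilon_0$, backward induction therefore gives it for every $n$.

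We may thus replace $U_{n+l}$ by $U_n$ in (15), and sum the increments of $\log U_n$. This yields
$$h(\zeta)\lesssim Zy\,T_n\quad\text{for }|\zeta|\asymp2^n,\qquad T_n=\exp\Big(C\sum_{j<n}q_j\Big).\tag{16}$$
Decrease $\varepsilon_0$ so that $e^{C\varepsilon_0}\le\sqrt2$.

*Part 1.* We may assume the right side is finite. By (14) and (16), $|\lambda|\lesssim\sum2^{-n}q_nT_n$. Telescoping gives $T_n-1\lesssim\sum_{j<n}2^{(n-j)/2}q_j$. Hence
$$\sum_n2^{-n}q_n(T_n-1)\lesssim\sum_jq_j\sum_{n>j}2^{-n}2^{(n-j)/2}\lesssim\sum_j2^{-j}q_j .$$

*Part 2.* Constants may now depend on $R$. The slit lies in a half-disc of bounded radius, and (16) gives $h\lesssim Zy(1+|\zeta|)^{1/2}$. Put $p_t=p(\zeta_t)$, so that
$$Z_t-Z=\int V(ph-p_th_t)\,dA.$$
For a large constant $R'$, the region $|\zeta|<R'$ contributes at most $CZ\tilde q_0$, by (14).

For $|\zeta|\ge R'$, the Laurent expansion of $1/\zeta_t$ has real coefficients and gives $p_t=p+W_t\dot p+O(p|\zeta|^{-2})$. Also, $h-h_t$ is the $V$-harmonic extension of the values of $h$ on the slit. So $0\le h-h_t\lesssim Zy|\zeta|^{-2}$. Write
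$$ph-p_th_t=(p-p_t)h+p_t(h-h_t)$$
and apply (14). The outer region contributes $Z\beta W_t+O(Z\tilde q_0)$, where $\beta=-Z^{-1}\int_{|\zeta|\ge R'}\dot pVh\,dA=O(1)$. ∎

The next estimate uses the univalence of $f$ in an essential way.

**Lemma 8.** With $dv=k\,d\alpha$ on $\Omega$, we have $\iint\Phi\,dv\,dv\lesssim I$.

*Proof.* Put $\epsilon=1/32$. We first show that, for every $u\in\Omega$,
$$\Big(\int\Gamma(u,\cdot)^2\,dv\Big)^2\lesssim\int\Gamma(u,\cdot)^{3+\epsilon}k^2\,d\alpha.\tag{17}$$
Uniformize $\Omega$ by the unit disc, with $u$ corresponding to 0, and put $t=1-|w|$. Then (17) reads $(\int_{\mathbb D}k\,dA)^2\lesssim\int_{\mathbb D}k^2t^{1+\epsilon}dA$.

Let $J=\{\Upsilon>t^{-1/4}\Upsilon(u)\}$. Outside $J$ we have $k\le t^{-1/2}k(u)$, so this part of $\int k\,dA$ is $O(k(u))$. By (1), $k(u)^2$ is bounded by a constant times the right side.

Prawitz's theorem [P, Chapter 8] bounds the $H^{1/4}$ norms of normalized univalent functions uniformly. Since $\Upsilon(z)\lesssim\Upsilon(u)+|z-u|$, the set $J$ has angular measure $O(t^{1/16})$ on each circle. Thus $\int_Jt^{-1-\epsilon}dA\lesssim1$. Cauchy–Schwarz on $J$ completes the proof of (17).

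Next, (5) gives
$$\int S(u)^3\Gamma(u,w)^{3+\epsilon}d\alpha(u)\lesssim S(w)^{3+\epsilon}\int\sigma(u,w)^{-2-\epsilon}\,ds\,d\theta\lesssim S(w)^3.\tag{18}$$

If $|s(z)-s(w)|\le1$, then
$$\Phi(z,w)\lesssim\int S(u)^3\,\Gamma(u,z)^2\,\Gamma(u,w)^2\,d\alpha(u).$$
To see this, integrate only over a hyperbolic unit ball on which $S\asymp\sigma(z,w)$ and whose $(s,\theta)$-distance from $z$ is $O(\sigma(z,w))$. By (17) and (18), these pairs contribute $O(I)$.

In particular, the numbers $c_j=\int_{j\le s<j+1}S^2dv$ satisfy $\sum c_j^2\lesssim I$. The remaining pairs contribute at most $C\sum_{j,j'}c_jc_{j'}e^{-|j-j'|/2}\lesssim I$. ∎

## 7. Proof of part (b)

Assume $I<\infty$. Let $K\subset\Omega$ be compact, and let $E$ be the hyperbolic 2-neighbourhood of $\Omega\setminus K$. We claim that, uniformly over compactly supported $0\le V\le\mathbf 1_{\Omega\setminus K}$,
$$M_\infty^V\to1\quad\text{in probability as }K\uparrow\Omega.\tag{19}$$

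Hyperbolic distances increase when the domain is slit. So $E$ is admissible in (13) in every chart $f_t$. Call the resulting numbers $q_{t,n}$.

Consider the event that $\Upsilon_\infty(z)\le\Upsilon(z)/100$ for some $z\in E$ with $\Upsilon(z)\ge1$. Cover such points by a fine hyperbolic net and use (3). The probability is at most a constant times $\int k^2S^3d\alpha$ over the unit neighbourhood of $E$, which tends to 0. Outside this event,
$$k_t\,d\alpha_t=\min(1,\Upsilon_t^{-2})\,dA\lesssim dv\quad\text{on }E,\text{ for all }t.\tag{20}$$

Use $k_tS_t^2\le(k_t^2S_t^3)^{1/4}S_t^{5/4}$, Hölder's inequality and $k_t\le k$. When (20) holds,
$$\sup_nq_{t,n}^4\lesssim\int_Ek_t^2S_t^3\,d\alpha_t\lesssim\int_EkS_t^3\,dv.$$
By (4), the last expression is a nonnegative supermartingale, and its initial value tends to 0. So with probability tending to 1, Lemma 7(1) applies at all times and gives
$$\int_0^\infty\lambda_t^2\,dt\lesssim\int_0^\infty\Big(\int_E\frac{S_t^2}{|\zeta_t|}\,dv\Big)^2dt .$$
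By Lemma 1, the right side has expectation $O(\iint_{E\times E}\Phi\,dv\,dv)$. This tends to 0 by Lemma 8. Now (19) follows from (9).

Fix a large $K$. Take $V_j$ as in (10), and put $V_j'=V_j\mathbf 1_{\Omega\setminus K}$. Monotonicity and subadditivity of $X$ give
$$M_\infty^{V_j}\ge e^{-X_{\mathbf 1_K}(\gamma)}M_\infty^{V'_j}.$$
By (8) and (19), $\mathbf E\min(1,M_\infty^{V_j})$ is bounded below uniformly in $j$. A weak-* limit $\psi$ of $\min(1,M^{V_j}_\infty)$ is therefore nonzero. By (10), it satisfies $\psi\mathbf P\le\mathbf Q_\Omega$. So the laws are not singular, and Proposition 6 shows that they are equivalent. ∎

## 8. Proof of part (c)

The mass penalizes locally dense curves. We detect this penalty at every time and scale, and show that non-singularity makes the penalties square-summable, as in Kakutani's theorem on product measures.

### Dense curves

**Lemma 9.** There is an absolute $R$ with the following property. For every $\Lambda$ there is a nonempty open set $\mathcal O=-\mathcal O$ of driving functions on $[0,1]$, in the uniform topology and contained in $\{\sup|W|<R\}$. Almost surely on $\{W\in\mathcal O\}$, every locally bounded $V\ge0$ on $\mathbb H$ satisfies
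$$X_V(\gamma[0,1])\ge\Lambda\int_{1/2<|\zeta|\le1}\min(1,y^2V)\,|\zeta|^{-2}dA .$$

*Proof.* Let $K=\gamma[0,1]$, $D=D_K^0$, $G=G^0_{\mathbb H}$ and $G_K=G^0_{\mathbb H\setminus K}$. Let $V'$ be $\frac18\min(V,y^{-2})$, restricted to a compact subset of $\mathbb H\setminus K$. From $1-e^{-x}\ge x-x^2/2$ we get
$$X_V(K)\ge\int V'D-\frac12\iint V'(z)V'(w)\,(G^2-G_K^2)(z,w).$$
The kernel $G-G_K$ is positive semidefinite with diagonal $D$. Hence $G^2-G_K^2\le2G\sqrt{D(z)D(w)}$. Hardy's inequality $\int u^2y^{-2}\le4\int|\nabla u|^2$ shows that $\sqrt{V'}G\sqrt{V'}$ has norm at most $1/2$. Exhausting $\mathbb H\setminus K$, we obtain
$$X_V(K)\ge\frac1{16}\int\min(1,y^2V)\,\frac{D}{y^2}\,dA .$$
It remains to make $D/y^2$ uniformly large on the unit half-disc.

Take a slit that is contained in, and $\eta$-dense in, the half-disc of radius $5/4$. Its Loewner time is below 1, and its driving function has an absolute bound. Extend that function as a constant up to time 1. Every slit $K$ with a sufficiently close driving function passes within $2\eta$ of each point of this half-disc of height at least $\sqrt\eta$.

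If $y\ge\sqrt\eta$, Koebe's theorem gives $D\ge\frac1{2\pi}\log\frac1{4\sqrt\eta}$.

If $y<\sqrt\eta$, then $K$ contains an arc of diameter at least $\sqrt\eta/2$ within distance $\sqrt\eta$ of $x+4i\sqrt\eta$. Brownian motion from $\zeta$ hits this arc with probability $\gtrsim y/\sqrt\eta$, and $G(\cdot,\zeta)\gtrsim y/\sqrt\eta$ on it. Since $D$ increases with $K$, we get $D\gtrsim y^2/\eta$.

Take $\eta$ small, and add the reflected neighbourhood to obtain $\mathcal O$. ∎

On paths starting at 0, define
$$\|w\|^8=\int_0^1\!\!\int_0^1\frac{(w_u-w_{u'})^8}{|u-u'|^3}\,du\,du'.$$
This Sobolev norm dominates a multiple of the uniform norm, and is finite for Brownian motion. Choose a smooth $w\in\mathcal O$ and a smooth cutoff $0\le\chi\le1$, equal to 1 near 0, with small support. Set
$$g(W)=\tfrac12\chi(\|W-w\|^8)+\tfrac12\chi(\|W+w\|^8).$$
Then $g$ is even, vanishes outside $\mathcal O$, and has bounded first and second derivatives for this norm. Also $\bar g:=\mathbf Eg>0$, because balls about Cameron–Martin paths have positive Gaussian measure. Put
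$$W_u^{t,n}=2^{-n}(W_{t+4^nu}-W_t),\qquad Y_{t,n}=g(W^{t,n})-\bar g .$$

**Lemma 10.** For every $\Xi\in L^2(\mathbf P)$,
$$\sum_{n\in\mathbb Z}4^{-n}\int_0^\infty\mathbf E\big[\mathbf E[\Xi\,Y_{t,n}\mid\mathcal F_t]^2\big]\,dt\le C_g\,\mathbf E\,\Xi^2 .$$

*Proof.* By duality it suffices to prove, for adapted $\xi_{t,n}$ with bounded support in $(t,n)$,
$$\mathbf E\Big(\sum_n2^{-n}\int\xi_{t,n}Y_{t,n}\,dt\Big)^2\le C_g\sum_n\int\mathbf E\,\xi_{t,n}^2\,dt.$$
Expand the square and consider $n\le n'$. Put $\ell=4^{n-n'}$. Pairs with disjoint windows $[t,t+4^n]$ and $[t',t'+4^{n'}]$ contribute zero.

Suppose $t'\le t\le t'+4^{n'}$. Write $W^{t',n'}=w_0+w_1$, where $w_1$ collects the increments in the smaller window. A direct integration gives $\mathbf E\|w_1\|^8\lesssim\ell^3$. Expand $g$ about $w_0$. The variable $Y_{t,n}$ is a centred, even function of the increments in the smaller window, so the terms of order zero and one vanish. Hence
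$$|\mathbf E[Y_{t,n}Y_{t',n'}\mid\mathcal F_t]|\le C_g\ell^{3/4}.$$
If instead $t<t'<t+4^n$, use $|Y_{t,n}Y_{t',n'}|\le1$.

As a convolution kernel in $t-t'$, the resulting bound has $L^1$ norm at most
$$C_g2^{-n-n'}(4^{n'}\ell^{3/4}+4^n)\le2C_g2^{-(n'-n)/2}.$$
Young's inequality, in $t$ and then in $n$, finishes the proof. ∎

Now suppose that a subsequential limit $\mathbf Q$ is not singular. By Proposition 6, $\varphi>0$ almost surely. We show that $I<\infty$.

### Step 1: the domain is thin at both ends

Put $\Theta_t=\sup_{y>0}y|f_t'(iy)|$. We claim that $\Theta_t\to0$ almost surely under $\mathbf P$.

Otherwise there are $\varepsilon,c>0$ and stopping times $\tau_j\ge j$, each finite with probability at least $c$, at which $\Theta_{\tau_j}>\varepsilon$. Since $\Theta$ is lower semicontinuous, these can be taken on fine deterministic time grids.

On $\{\tau_j<\infty\}$, we have $y|f_{\tau_j}'(iy)|\to0$ as $y\to0$. So we can rescale the chart to $F=f_{\tau_j}(r\,\cdot)$ with $|F'(i)|=\varepsilon$. By (1),
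$$V_-\le|F'|^2\le V_+,\qquad V_\pm(\zeta)=\varepsilon^2y^{-2}e^{\pm4\rho(i,\zeta)} .$$

In this chart the future is an independent SLE₂. Keep its two ends $e=e_1$. Replace its middle arc $\gamma_*$ by a conditionally independent copy $\gamma_*'$. If $\tau_j=\infty$, change nothing. This produces a curve $\gamma^{(j)}$ with law $\mathbf P$ that agrees with $\gamma$ up to time $j$ and near $b$. By (12) and (6),
$$\frac{\varphi(\gamma^{(j)})}{\varphi(\gamma)}\le\exp\Big(X^{\mathbb H\setminus e}_{V_+}(\gamma_*)-X_{V_-}^{\mathbb H\setminus e}(\gamma_*')\Big).$$
The first term in the exponent is finite almost surely, by Section 5. The second is conditionally unbounded, by Lemma 9. Their joint law does not depend on $j$ or on the past. So the ratio is at most $1/2$ with probability bounded below in $j$.

On the other hand,
$$\mathbf E|\varphi(\gamma^{(j)})-\varphi(\gamma)|\le2\,\mathbf E\big|\varphi-\mathbf E[\varphi\mid\mathcal F_j]\big|\to0.$$
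Since $\varphi>0$, this is a contradiction, and the claim follows.

For fixed $t$, $|f_t'(iy)/f'(iy)|\to1$ as $y\to\infty$, by the Loewner normalization and (1). So $\Upsilon(f(iy))\to0$ as $y\to\infty$. By reversibility the same holds as $y\to0$. Hence (N) holds, and $\mathbf Q=\mathbf Q_\Omega$ is equivalent to $\mathbf P$.

### Step 2: a square function is finite

The density martingale $M_t=\mathbf E[\varphi\mid\mathcal F_t]$ is continuous, with $0<\inf M\le\sup M<\infty$ almost surely. Define $q_{t,n}$ and $\tilde q_{t,n}$ by (13), now with $F=f_t$ and $E=\mathbb H$.

Let $C_1\ge1$ be the constant of Lemma 7(2) for the absolute $R$ of Lemma 9. Choose $\Lambda=20C_1$, and then $\mathcal O$ and $g$. Call $t$ *good* if $\sup_nq_{t,n}\le\min(\varepsilon_0,1/\Lambda)$. By (1),
$$q_{t,n}\lesssim\int_0^\pi\min(1,\Theta_t^2\sin^{-4}\theta)\,d\theta\lesssim\Theta_t^{1/2}.$$
So almost surely all large times are good.

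Suppose $t$ is good and $\tilde q_{t,n}\le1$. By Lemma 5 and (10), the conditional law of the future is a weak limit of the laws $\mathbf P^{V_j}$ in $\Omega_t$. Apply (9) and Lemmas 7(2) and 9 to these laws, in the chart $f_t(2^n\cdot)$. Pass to a subsequence along which $\beta$ converges. The resulting inequalities between measures hold on open sets, so they pass to the weak limit. With an absolute $C_2\ge1$, we obtain almost surely
$$\sup_{u\le1}M_{t+4^nu}\le C_2M_t,\qquad M_{t+4^n}\le M_te^{-\Lambda q_{t,n}}\big(1+\beta W_1^{t,n}+C_1\tilde q_{t,n}\big)\tag{21}$$
on $\{W^{t,n}\in\mathcal O\}$. Here $\beta$ depends only on the past.

Fix $L$, and let $T$ be the hitting time of $C_2L+1$ by $M$. Put $b_{t,n}=\mathbf E[M_TY_{t,n}\mid\mathcal F_t]$. Suppose also that $\sup_{[0,t]}M\le L$. By (21), $T>t+4^n$ whenever $g(W^{t,n})>0$. Since $g$ is even, the $\beta$ term integrates to zero. Thus
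$$b_{t,n}\le\bar gM_t\big(e^{-\Lambda q_{t,n}}(1+C_1\tilde q_{t,n})-1\big).$$
As $\Lambda q_{t,n}\le1$, this gives
$$\tfrac12\Lambda q_{t,n}\le C_1\tilde q_{t,n}+\frac{|b_{t,n}|}{\bar gM_t}.\tag{22}$$
At good times, (22) also holds trivially when $\tilde q_{t,n}>1$.

Write $\|q_t\|_*^2=\sum_n4^{-n}q_{t,n}^2$. This is finite for almost every $t$, almost surely. Indeed, the $q_{t,n}$ are bounded, which handles large $n$. For very negative $n$ the annuli lie in a compact neighbourhood $K$ of the tip. There $\sum2^{-n}q_{t,n}\lesssim\int_KS_t^2|\zeta_t|^{-1}dA$, which is finite for almost every $t$ by Lemma 1.

Young's inequality gives $\|\tilde q_t\|_*\le5\|q_t\|_*$. Our choice of $\Lambda$ lets us absorb this term in (22), so
$$\|q_t\|_*\le\|b_t\|_*/(\bar gM_t).$$
Apply Lemma 10 to the bounded variable $M_T$, and let $L$ run through the integers. Almost surely there is a finite $t_0$ with
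$$\int_{t_0}^\infty\|q_t\|_*^2\,dt<\infty.\tag{23}$$

### Step 3: the square function diverges if $I=\infty$

Let $\mathcal Z$ be a maximal 1-separated set for the hyperbolic metric of $\Omega$. If $I=\infty$, then $\sum_{\mathcal Z}k^2S^3=\infty$. By reversibility we may assume that the sum diverges over $\mathcal Z^+=\mathcal Z\cap\{s\ge0\}$.

The points of $\mathcal Z$ remain 1-separated in $\Omega_t$. Integrating over disjoint hyperbolic balls about them gives
$$\|q_t\|_*^2\gtrsim\sum_{z\in\mathcal Z}k_t(z)^2\,\frac{S_t(z)^4}{|\zeta_t(z)|^2}.\tag{24}$$
Define
$$N_z=\int_0^\infty\mathbf 1\Big\{\frac1{200}\le\frac{\Upsilon_t(z)}{\Upsilon(z)}\le\frac1{100}\Big\}\frac{S_t(z)^5}{|\zeta_t(z)|^2}\,dt .$$
By (4), $N_z\le\frac14\log2$. By Koebe's theorem, the integrand vanishes until $\gamma$ hits $B_z$. Only finitely many $B_z$ with $z\in\mathcal Z^+$ are hit before time $t_0$. So (23) and (24) give
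$$\sum_{z\in\mathcal Z^+}k(z)^2N_z<\infty\quad\text{almost surely}.\tag{25}$$

For $0<c<1$, let $\tau_c$ be the time at which $\Upsilon_t(z)=c\Upsilon(z)$. Optional stopping for $\Upsilon_t^{-3/4}S_t^3$ gives $\mathbf E[S_{\tau_c}^3;\tau_c<\infty]=c^{3/4}S(z)^3$. By (4), it follows that $\mathbf EN_z=c_0S(z)^3$ for an absolute $c_0>0$.

Let $N$ be any finite partial sum of (25). Comparison with an integral shows that, uniformly in $z$,
$$\sum_{w\in\mathcal Z:\ \operatorname{Im}w\le\operatorname{Im}z}\frac{(\operatorname{Im}w)^3}{|w-\bar z|^3}\lesssim1.$$
Since $k\le1$, estimate (3) gives $\mathbf EN^2\lesssim(\mathbf EN)^2+\mathbf EN$. The means of the partial sums tend to infinity. By the Paley–Zygmund inequality, the series (25) diverges with positive probability.

This contradiction shows that $I<\infty$, which proves (c). ∎
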